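\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,enumitem,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}{Assumption}
\newtheorem{defi}{Definition}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\Geo}{G_{\mathrm{geo}}}

\title{The networks on which loop-erased ants find the shortest path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kious, Mailler and Schapira conjectured that the loop-erased ant process finds the geodesics of any finite graph, and proved it for series-parallel graphs. We prove that it almost surely finds the geodesic, when the latter is unique, on every planar graph with nest and food on a common face. More precisely, this holds for all subdivisions of a graph if and only if no subdivision of $K_{3,3}$ passes through an added edge from nest to food. We also obtain results with several geodesics, and solve the losange, which was left open.

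\noindent\textbf{MSC-class:} 60K35, 60F15, 05C81
\end{abstract}

\section{Introduction}

A colony of ants is able to select a short way from its nest to a source of food, although its members communicate only through the pheromones they deposit. Kious, Mailler and Schapira \cite{KMS} proposed the following probabilistic model of this phenomenon. Ants walk one after the other on a weighted graph until they reach the food. Each of them comes back along the loop-erasure of its trajectory and adds one unit to the weight of the edges of this return path.

It is conjectured in \cite{KMS} that the colony ends up on the geodesics, whatever the graph. This is proved there for series-parallel graphs, by induction on their recursive structure. The first graph outside this class, the five-edge losange, is left open for the loop-erased rule. Later works deal with variants: reinforcement of the whole trace \cite{KMS2}, two nests \cite{MV}, and forward loop-erasure \cite{AM} (we have not had access to the full text of the latter). To our knowledge, series-parallel graphs are so far the only ones on which the conjecture has been established.

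On which networks does this mechanism solve the shortest path problem? We give a complete answer when the geodesic is unique and the lengths of the edges are arbitrary. The class we obtain contains all planar graphs with nest and food on a common face, and it is described by a single forbidden configuration.

The transition probabilities of an ant depend on the past only through the normalized weights, which move by $O(1/n)$ at step $n$. The model is thus weakly self-interacting in the sense of \cite{BLR}. We express the slow drift through the Poisson equation of the frozen process and discard a convergent martingale. As Monmarch\'e \cite{Mon} does for self-interacting velocity jump processes, we freeze the occupation measure and work on the logarithmic time scale. Two ingredients of \cite{Mon} are missing here. The frozen chain is not uniformly ergodic, since the normalized weights may vanish at unrelated speeds, and no free energy is known for the limiting flow. We replace them with an averaging principle that holds at all scales of weights simultaneously.

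\subsection{The Markovian ant}

Let $G$ be a finite connected graph with edge set $E$, possibly with multiple edges, and with two distinct marked vertices $N$ (the nest) and $F$ (the food). Subgraphs are identified with their sets of edges. A \emph{route} is a simple path from $N$ to $F$, and $|\gamma|$ is the number of edges of a route $\gamma$. A \emph{geodesic} is a route of minimal length $L$, and $\Geo$ is the union of the geodesics.

Given weights $w\in(0,\infty)^E$, consider the random walk from $N$ that chooses each step proportionally to the weights and is stopped at $F$. Starting from $F$, go back to $N$ by leaving each vertex along the edge through which the walk first entered it. This defines a random route, and we call $p_e(w)$ the probability that it contains $e$.

Let $T$ be the random spanning tree of $G$ whose law is proportional to $\prod_{e\in T}w_e$. By the Aldous--Broder theorem \cite[Chapter 4]{LP}, the first-entrance edges of the unstopped walk form a tree with the law of $T$. Hence the route of the ant has the law of the route contained in $T$. Since the law of $T$ is a product over the blocks of $G$, an edge that lies on no route has no influence on this route. We assume from now on that there is no such edge.

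Finally, let $V$ solve the Poisson equation of the frozen walk,
\begin{equation}\label{EqPoisson}
\sum_{e=\{x,y\}}w_e\big(V(y)-V(x)\big)=\one_{x=N}-\one_{x=F}\quad\text{for every vertex }x,\qquad V(N)=0 .
\end{equation}
Then $R(w):=V(F)$ is the effective resistance between $N$ and $F$.

\subsection{The self-interacting process}

\begin{defi}
The loop-erased ant process starts from $W_e(0)=1$, $e\in E$. Given the past, $\gamma_{n+1}$ is the route of an ant with weights $W(n)$, and $W_e(n+1)=W_e(n)+\one_{e\in\gamma_{n+1}}$.
\end{defi}

We write $R_n=R(W(n))$. For this process, \cite[Conjecture 1.1]{KMS} is the assertion that
\begin{equation}\label{EqConj}
\text{almost surely, }\ \frac{W(n)}n\longrightarrow\chi\ \text{ for some $\chi$ such that }\ \{e:\chi_e>0\}=\Geo .
\tag{C}
\end{equation}
If there is a unique geodesic $\gamma$, this means that $W(n)/n\to\one_\gamma$.

\subsection{Main results}

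Let $G^\circ$ be the graph $G$ with an additional edge $e_0$ between $N$ and $F$. This edge is only used to state our first assumption.

\begin{hyp}\label{HypK}
No subgraph of $G^\circ$ that is a subdivision of $K_{3,3}$ contains $e_0$.
\end{hyp}

This holds in particular if $G$ can be drawn in the plane with $N$ and $F$ on a common face, since $G^\circ$ is then planar. It is inherited by subgraphs and by subdivisions.

\begin{thm}\label{ThmWeak}
Under Assumption \ref{HypK}, the following holds almost surely.
\begin{enumerate}[label=(\roman*)]
\item $W_e(n)=n^{1-o(1)}$ for every $e\in\Geo$.
\item $\frac1{\log n}\sum_{k<n}R_k\to L$.
\item If $W(n)/n$ converges, the support of its limit contains a geodesic.
\item If $\Geo=G$, then $\frac1{\log n}\sum_{k\leqslant n}\frac1k\one_{\{\gamma_k\text{ is not a geodesic}\}}\to0$.
\end{enumerate}
\end{thm}

To get the full statement \eqref{EqConj}, we have to control the way geodesics are joined to one another. Two paths with the same endpoints are \emph{independent} if they share no edge and no inner vertex. Two routes are \emph{linked} if they differ only by two independent segments, and some path joins an inner vertex of one segment to an inner vertex of the other without meeting the two routes elsewhere. In other words, they are the two sides of a Wheatstone bridge.

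\begin{hyp}\label{HypLink}
No two geodesics are linked.
\end{hyp}

This is automatic if the geodesic is unique. Let $L'$ be the minimal length of a route that is not a geodesic, when there is one.

\begin{thm}\label{ThmMain}
Under Assumptions \ref{HypK} and \ref{HypLink}, \eqref{EqConj} holds. Moreover, almost surely,
\[
W_f(n)\leqslant n^{L/L'+o(1)}\qquad\text{for every }f\notin\Geo ,
\]
and the same bound holds for the number of $k\leqslant n$ such that $\gamma_k$ is not a geodesic.
\end{thm}

Assumption \ref{HypK} cannot be weakened:

\begin{thm}\label{ThmConverse}
If Assumption \ref{HypK} fails, then $G$ has a subdivision with a unique geodesic $\gamma$ on which $\Pp\big(W(n)/n\to\one_\gamma\big)=0$.
\end{thm}

Subdividing a graph amounts to giving integer lengths to its edges. Theorems \ref{ThmMain} and \ref{ThmConverse} thus yield the characterization announced above.

\begin{cor}
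The statement \eqref{EqConj} holds on every subdivision of $G$ that has a unique geodesic if and only if $G$ satisfies Assumption \ref{HypK}.
\end{cor}

\noindent\textbf{Remarks.}
\begin{itemize}
\item The exponent $L/L'$ is attained when $G$ consists of two independent routes, as follows from \eqref{EqPath} and Lemma \ref{LemMart} below.
\item We do not prove that $W(n)/n$ converges on every graph, nor even under Assumption \ref{HypK} alone. We do not study the other reinforcement rule of \cite{KMS}, the uniform-geodesic one.
\end{itemize}

Here is the idea of the proof. The drift of $\log W_e$ is $p_e/W_e$. This is the gradient of $V$ along $e$, plus a non-negative term due to the ants that cross $e$ in the opposite direction. Summed along a route, the gradients add up to $R_n$. Along a geodesic, the sum of the $\log W_e$ is at most $L\log(n+1)$, so that $nR_n\leqslant L$ on average.

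Conversely, Assumption \ref{HypK} provides, among the edges of weight of order $n$, a route that is never crossed backwards. Along it, the drift is $R_n$ and each weight grows linearly, so that $nR_n$ is on average its length. This route must then be a geodesic. Repeating the argument at the lower scales of weights shows that the other edges die out. The difficulty is that the set of edges at a given scale may keep changing. Proposition \ref{PropAverage} deals with this.

Sums of logarithms of weights along a path are a known tool for the Physarum dynamics \cite{BMV}, a deterministic model in which the drift is the absolute value of the electrical current and there is no backward term.

\subsection{A phase transition for a toy model}

When two geodesics are linked, the outcome depends on the length of the link. Let $G_{\ell,m}$ consist of four arms of $\ell$ edges each, from $N$ to $a$, $N$ to $b$, $a$ to $F$ and $b$ to $F$, numbered $1$ to $4$ in this order, and of a path of $m$ edges from $a$ to $b$, numbered $5$. All the edges of the $i$-th path have the same weight $W_i(n)$. The geodesics are the two routes that avoid path $5$.

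\begin{thm}\label{ThmToy}
On $G_{\ell,m}$, almost surely, there exists $\chi\in(0,1)$ such that $W_1(n)/n$ and $W_3(n)/n$ converge to $\chi$, while $W_2(n)/n$ and $W_4(n)/n$ converge to $1-\chi$. Moreover, with $\theta=2\chi(1-\chi)$:
\begin{enumerate}[label=(\roman*)]
\item if $m>\ell$, then $W_5(n)=n^{\ell/m+o(1)}$;
\item if $m=\ell$, then $W_5(n)\sim\theta n/\log n$;
\item if $m<\ell$, then $W_5(n)/n\to\theta(1-m/\ell)$.
\end{enumerate}
\end{thm}

The losange is $G_{1,1}$. So \eqref{EqConj} holds on it, with a rate that is not polynomial, a possibility raised in \cite[Section 1.3]{KMS}. Case (iii) shows that Assumption \ref{HypLink} cannot be dropped from Theorem \ref{ThmMain}.

\subsection{Organization of the paper}

Section \ref{SecExamples} illustrates the assumptions. Section \ref{SecFrozen} contains the facts we need on a single ant and on the geometry of routes. Theorems \ref{ThmWeak} and \ref{ThmMain} are proved in Section \ref{SecConv}, Theorem \ref{ThmConverse} in Section \ref{SecNonConv}, and Theorem \ref{ThmToy} in Section \ref{SecToy}.

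\section{Examples}\label{SecExamples}

\subsection{Series-parallel graphs}

If $G$ is series-parallel, then $G^\circ$ is planar and, by induction, no edge is crossed in opposite directions by two routes. The path joining two linked routes can be crossed in both directions, so there are no linked routes. Theorem \ref{ThmMain} therefore contains \cite[Theorem 1.3]{KMS}.

\subsection{Boxes of the square lattice}

Let $G$ be the box $\{0,\dots,\ell\}\times\{0,\dots,m\}$ with $\ell,m\geqslant1$. If $N=(0,j)$ and $F=(\ell,j)$, the geodesic is unique. The ants almost surely find it, and at most $n^{\ell/(\ell+2)+o(1)}$ of the first $n$ ants return by another route.

If $N$ and $F$ are opposite corners, then $\Geo=G$. Theorem \ref{ThmWeak} shows that, in logarithmic density, almost all ants return along a geodesic.

In this second case, $n^{1-o(1)}$ cannot be replaced by $\chi_en$ with $\chi_e>0$. Take $\ell=2$ and $m=1$, and suppose that $W(n)/n\to\chi$ with all $\chi_e>0$. Lemma \ref{LemMart} forces $p_e(\chi)=\chi_e$ for every $e$. The middle rung is the only edge that can be crossed in both directions. Hence \eqref{EqPath} gives $R(\chi)=3$ along a geodesic that avoids this rung, and $R(\chi)<3$ along the geodesic that uses it, a contradiction.

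\subsection{Beyond planarity}

If $G$ is $K_5$ minus the edge $NF$, then $G^\circ$ is not planar, but it has only five vertices, so Assumption \ref{HypK} holds. On the other hand, $K_{3,3}$ minus the edge $NF$ is planar and violates Assumption \ref{HypK}. The position of the nest and the food in a planar graph therefore matters.

\section{Preliminary results without reinforcement}\label{SecFrozen}

\subsection{The Poisson equation}

Fix weights $w$. A \emph{two-forest} is a spanning forest made of two trees, one containing $N$ and the other containing $F$. Let $\Phi$ be the random two-forest whose law is proportional to $\prod_{e\in\Phi}w_e$, and let $S$ be the vertex set of the tree of $N$. For an edge $e$ oriented from $x$ to $y$, set
\[
b_e=\Pp(y\in S,\ x\notin S).
\]
Routes are always oriented from $N$ to $F$. The next lemma is a form of Kirchhoff's theorem.

\begin{lem}\label{LemKirchhoff}
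The route of the ant crosses $e$ from $y$ to $x$ with probability $w_eRb_e$, and
\[
\frac{p_e}{w_e}=R\,\Pp(S\text{ contains exactly one end of }e)=V(y)-V(x)+2Rb_e .
\]
In particular $p_e/w_e\leqslant R$ and, for every route $\eta$,
\begin{equation}\label{EqPath}
\sum_{e\in\eta}\frac{p_e}{w_e}=R\Big(1+2\sum_{e\in\eta}b_e\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $Z_1$ and $Z_2$ be the total weights of the spanning trees and of the two-forests. Removing $e$ is a bijection from the trees whose route crosses $e$ from $x$ to $y$ onto the two-forests with $x\in S$ and $y\notin S$. Such a crossing thus has probability
\[
q_{xy}=w_e\frac{Z_2}{Z_1}\Pp(x\in S,\ y\notin S).
\]
Setting $\widetilde V(x)=(Z_2/Z_1)\Pp(x\notin S)$, we get $q_{xy}-q_{yx}=w_e(\widetilde V(y)-\widetilde V(x))$. The sum of the left-hand side over the edges at $x$ is $\one_{x=N}-\one_{x=F}$. So $\widetilde V$ solves \eqref{EqPoisson}, whence $\widetilde V=V$ and $R=Z_2/Z_1$. All the claims follow, since $p_e=q_{xy}+q_{yx}$.
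\end{proof}

\subsection{Dependency on the light edges}

\begin{lem}\label{LemScales}
Let $H$ be a connected subgraph containing $N$ and $F$, and suppose that $w_f\leqslant\varepsilon w_e$ for all $e\in H$ and $f\notin H$. Then the laws of $T\cap H$ and $\Phi\cap H$ are within total variation distance $|E|^2\varepsilon$ of the laws of the random spanning tree and of the random two-forest of $(H,w)$.
\end{lem}

\begin{proof}
If $T\cap H$ is not a spanning tree of $H$, some $e\in H$ has its ends in different components of $T\cap H$. The cycle of $T\cup\{e\}$ then contains an edge $f\notin H$. Exchanging $f$ for $e$ gives a tree whose weight is at least $1/\varepsilon$ times that of $T$, and each tree is obtained in this way at most $|E|^2$ times. So this event has probability at most $|E|^2\varepsilon$.

On the complementary event, $T$ is the union of an arbitrary spanning tree of $H$ and an arbitrary spanning tree of the contraction $G/H$. Conditionally on this event, $T\cap H$ therefore has the required law. For $\Phi$, apply the same argument after identifying $N$ with $F$.
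\end{proof}

Let $H$ be a union of routes. An edge is \emph{one-way in $H$} if all the routes of $H$ that contain it cross it in the same direction. A route of $H$ is one-way in $H$ if all its edges are.

Suppose that an edge $e$ of such a route $\eta$ is oriented from $x$ to $y$. No two-forest of $H$ joins $y$ to $N$ and $x$ to $F$, for this would give a route crossing $e$ backwards. Under the hypothesis of Lemma \ref{LemScales}, we thus have $b_e\leqslant|E|^2\varepsilon$, and
\begin{equation}\label{EqOneWay}
R\leqslant\sum_{e\in\eta}\frac{p_e}{w_e}\leqslant R\,(1+2|E|^3\varepsilon).
\end{equation}

\subsection{One-way routes}

When $H^\circ$ is planar, the outermost route of $H$ is one-way. This observation goes back to Ford and Fulkerson \cite{FF}. To extend it, we use the rerouting argument by which Tutte constructs peripheral cycles \cite{Tutte}. The networks of Assumption \ref{HypK} have also been considered in connection with maximum flows \cite{Wagner}.

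\begin{lem}\label{LemOneWay}
Let $H$ be a union of routes that satisfies Assumption \ref{HypK}. Then $H$ has a one-way route. Moreover, if $\eta$ and $\eta'$ are independent routes of $H$, then $H$ has a one-way route that is independent of $\eta$.
\end{lem}

\begin{proof}
Let $\gamma$ be a route of $H$, with its vertices ordered from $N$ to $F$. We use three notions.
\begin{itemize}
\item A \emph{fragment} of $\gamma$ is either an edge of $H\setminus\gamma$ with both ends on $\gamma$, or the set of the edges incident to a connected component of $H$ minus the vertices of $\gamma$. The fragments partition $H\setminus\gamma$.
\item A \emph{jump} is a path of $H$ whose two ends are on $\gamma$ and which has no other vertex and no edge on $\gamma$. A jump lies in a single fragment.
\item A \emph{cross} is a pair of vertex-disjoint jumps whose ends alternate along $\gamma$.
\end{itemize}

\emph{Step 1: a route without a cross is one-way.} Suppose that an edge of $\gamma$ with ends $x<y$ is crossed from $y$ to $x$ by a route of $H$. Then there are vertex-disjoint paths $P$ from $N$ to $y$ and $Q$ from $x$ to $F$. Since $P$ avoids $x$, it makes two successive visits $p<x<q$ to $\gamma$, and these are the ends of a jump. The path $Q$ starts between $p$ and $q$, avoids both, and ends at $F>q$. So it contains a jump with one end in $(p,q)$ and the other outside $[p,q]$. These two jumps form a cross.

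\emph{Step 2: no cross lies in a single fragment.} Suppose that one does, with jumps $P$ from $p$ to $q$ and $Q$ from $r$ to $s$, where $p<r<q<s$. The fragment is not a single edge. So both jumps have inner vertices, and these belong to the same component of $H$ minus the vertices of $\gamma$. In this component, take a shortest path from $P$ to $Q$, with ends $u\in P$ and $v\in Q$. Together with $P$, $Q$ and the cycle $\gamma\cup\{e_0\}$, it forms a subdivision of $K_{3,3}$ with classes $\{p,q,v\}$ and $\{r,s,u\}$. This contradicts Assumption \ref{HypK}.

\emph{Step 3: choice of $\gamma$.} Give each edge a positive integer mass, and let $\omega(B)$ be the total mass of a set of edges $B$. For the first assertion, take all masses equal to $1$ and let $\mathcal A$ be the set of all routes of $H$. For the second one, give mass $|E|$ to one edge of $\eta$ and mass $1$ to all the others, and let $\mathcal A\ni\eta'$ be the set of routes of $H$ independent of $\eta$. Choose $\gamma\in\mathcal A$ that maximizes
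\[
\sum_{B\text{ fragment of }\gamma}2^{\omega(B)} .
\]
Suppose that $\gamma$ has a cross. By Step 2, its jumps $P$ and $P'$ lie in distinct fragments $B$ and $B'$, say with $\omega(B)\geqslant\omega(B')$. Let $\gamma'$ be obtained by substituting $P'$ for the segment $\sigma$ of $\gamma$ that has the same ends. Then $\gamma'\in\mathcal A$. Indeed, in the second case, $\eta$ is contained in one fragment of $\gamma$, which is strictly the heaviest and hence is not $B'$.

Every fragment of $\gamma$ other than $B'$ is contained in a fragment of $\gamma'$. Since an end of $P$ is an inner vertex of $\sigma$, the fragment of $\gamma'$ that contains $B$ also contains $\sigma$, which has at least two edges. Now $2^{i+j}\geqslant2^i+2^j$ for $i,j\geqslant1$. So passing from $\gamma$ to $\gamma'$ increases the sum by at least $2^{\omega(B)+2}-2^{\omega(B)}-2^{\omega(B')}>0$, a contradiction. Thus $\gamma$ has no cross, and Step 1 concludes.
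\end{proof}

\begin{lem}\label{LemLinked}
Let $H$ be as in Lemma \ref{LemOneWay}. If some edge of $H$ is not one-way, then two one-way routes of $H$ are linked.
\end{lem}

\begin{proof}
We argue by induction on the number of edges. Suppose first that $H$ is the series or parallel composition of two smaller networks. Each of them is a union of routes between its own terminals. Each satisfies Assumption \ref{HypK}: in the series case, extend the added edge of one part by a route of the other part and by $e_0$. An edge is one-way in $H$ if and only if it is one-way in its part. By induction, one of the parts has two linked one-way routes. In the parallel case we are done. In the series case, we complete them by the same one-way route of the other part.

Otherwise, $H$ has no edge $NF$, no vertex separates $N$ from $F$, and $H$ minus $\{N,F\}$ is connected. Menger's theorem gives two independent routes. Applying Lemma \ref{LemOneWay} twice, we get two independent one-way routes. A shortest path between their sets of inner vertices in $H$ minus $\{N,F\}$ shows that they are linked.
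\end{proof}

\begin{lem}\label{LemGeo}
Under Assumptions \ref{HypK} and \ref{HypLink}, let $H\subset G$ be a union of routes. If some route of $H$ is not a geodesic of $G$, then some one-way route of $H$ is not a geodesic of $G$. Moreover, every route contained in $\Geo$ is a geodesic.
\end{lem}

\begin{proof}
Suppose that all the one-way routes of $H$ are geodesics. By Assumption \ref{HypLink} and Lemma \ref{LemLinked}, all the edges of $H$ are one-way. Then all its routes are one-way, hence geodesics.

Each edge of $\Geo$ is crossed by a geodesic, in the direction in which the distance to $N$ increases by one. So every one-way route of $\Geo$ is a geodesic, and the first part applies to $H=\Geo$.
\end{proof}

\section{The logarithmic time scale}\label{SecLog}

\subsection{Averaging at all scales}

This subsection applies to any graph. Set $r(n)=(n+1)R_n$ and, for $e\in E$,
\[
v_e(n)=(n+1)\frac{p_e(W(n))}{W_e(n)},\qquad u_e(n)=\sum_{k<n}\frac{v_e(k)}{k+1}.
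\]
The following martingale is classical for linear reinforcement, see for instance \cite{Tarres}.

\begin{lem}\label{LemMart}
Almost surely, $\log W_e(n)-u_e(n)$ converges to a finite limit for every $e\in E$.
\end{lem}

\begin{proof}
Let $h(m)=\sum_{1\leqslant j<m}1/j$, so that $h(W_e(n))=\sum_{k<n}\one_{e\in\gamma_{k+1}}/W_e(k)$. Then $h(W_e(n))-u_e(n)$ is a martingale, with variance at most
\[
\E\sum_{k\geqslant0}\frac{\one_{e\in\gamma_{k+1}}}{W_e(k)^2}\leqslant\frac{\pi^2}6 .
\]
It thus converges almost surely. So does $h(W_e(n))-\log W_e(n)$, since $W_e$ is non-decreasing and $h(m)-\log m$ has a finite limit.
\end{proof}

In the rest of Section \ref{SecLog}, we fix a realization for which the conclusion of Lemma \ref{LemMart} holds. Let $M$ be the number of routes. Considering the most used route, either overall or among those that contain a given edge, we see that at each time $n$:
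\begin{align}
&\text{some route has all its weights at least }(n+1)/M;\label{EqHeavy}\\
&\text{each edge $e$ lies on a route whose weights are all at least }W_e(n)/M.\label{EqThrough}
\end{align}
Lemma \ref{LemKirchhoff} and \eqref{EqHeavy} give $0\leqslant v_e(n)\leqslant r(n)\leqslant C:=M|E|$.

We add two indices to $E$. The index $0$ is a clock: $v_0(n)=1$ and $u_0(n)=\sum_{k<n}\frac1{k+1}$. If $\Geo\neq G$, the index $*$ follows the heaviest edge outside $\Geo$:
\[
u_*(n)=\max_{f\notin\Geo}u_f(n),\qquad v_*(n)=(n+1)\big(u_*(n+1)-u_*(n)\big)\in[0,C].
\]
Let $I$ be the resulting set of indices. Consider the sequence
\[
\xi(n)=\Big(\big(u_i(n)-u_j(n)\big)_{i,j\in I},\ v(n),\ r(n)\Big)
\]
in the compact space $[-\infty,\infty]^{I\times I}\times[0,C]^I\times[0,C]$, whose generic point is written $(a,v,r)$. Let $\mathcal K$ be the set of limit points of this sequence. Its occupation measures in logarithmic time are
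\[
\mu_n=\frac1{u_0(n)}\sum_{k<n}\frac{\delta_{\xi(k)}}{k+1}.
\]
Every weak limit point of $(\mu_n)$ is a probability measure on $\mathcal K$.

At a point of $\mathcal K$, write $i\succeq j$ if $a_{ij}>-\infty$. This is a total preorder on $I$, which we call the \emph{hierarchy} of the point. Two edges are in the same class if their weights are of the same order. We denote by $\mathcal K_\sigma$ the set of the points of $\mathcal K$ with hierarchy $\sigma$.

The next result states that indices of the same class have the same mean growth rate, within each hierarchy separately. At the top scale, it is a counterpart of two known facts: limit occupation measures of a stochastic approximation are invariant \cite{BS}, and the mean growth rate of a species present under an ergodic measure vanishes \cite{Schreiber}. The direct proof below needs no limiting flow.

\begin{prop}\label{PropAverage}
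Let $\mu$ be a limit point of $(\mu_n)$, and let $i,j$ be in the same class of a hierarchy $\sigma$. Then $\int_{\mathcal K_\sigma}(v_i-v_j)\,\dd\mu=0$.
\end{prop}

\begin{proof}
Let $\varphi:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. For $A\geqslant1$ and $u\in\mathbb R^I$, set
\[
g_A(u)=(u_i-u_j)\prod_{k\succeq_\sigma l}\varphi\Big(\frac{u_k-u_l}A\Big)\prod_{k\not\succeq_\sigma l}\Big(1-\varphi\Big(\frac{u_k-u_l}A\Big)\Big).
\]
Both $(i,j)$ and $(j,i)$ appear in the first product, so $g_A$ vanishes when $|u_i-u_j|\geqslant2A$. Consequently $g_A$ and its second derivatives are bounded, and $\nabla g_A$ is bounded uniformly in $A$. Moreover, $\nabla g_A$ is a function of the differences $a_{kl}=u_k-u_l$ that extends continuously to $[-\infty,\infty]^{I\times I}$. By Taylor's formula,
\[
g_A(u(n))-g_A(u(0))=\sum_{k<n}\frac{\nabla g_A(u(k))\cdot v(k)}{k+1}+O(1).
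\]
Dividing by $u_0(n)$ and passing to the limit, we obtain $\int\nabla g_A\cdot v\,\dd\mu=0$.

Fix a point of $\mathcal K$. For $A$ large enough, each factor of the two products is constant near this point, with value $0$ or $1$. All of them equal $1$ if and only if the hierarchy of the point is $\sigma$. Hence $\nabla g_A\cdot v\to(v_i-v_j)\one_{\mathcal K_\sigma}$ pointwise as $A\to\infty$, and dominated convergence concludes.
\end{proof}

Given a hierarchy $\sigma$, let $C_1\succ C_2\succ\cdots$ be its classes and let $H_j=E\cap(C_1\cup\dots\cup C_j)$.

\begin{lem}\label{LemHierarchy}
If $\mathcal K_\sigma\neq\emptyset$, then the following holds.
\begin{enumerate}[label=(\alph*)]
\item Every class contains an edge, $0\in C_1$, and $*$ belongs to the first class that contains an edge outside $\Geo$.
\item Each $H_j$ is a union of routes.
\item On $\mathcal K_\sigma$, $\sum_{e\in\eta}v_e\geqslant r$ for every route $\eta$, with equality if $\eta$ is a one-way route of some $H_j$.
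\end{enumerate}
\end{lem}

\begin{proof}
Take a point of $\mathcal K_\sigma$ and a subsequence along which $\xi(n)$ converges to it. By Lemma \ref{LemMart}, $u_e(n)=\log W_e(n)+O(1)$. Point (a) follows from $W_e(n)\leqslant n+1$, from \eqref{EqHeavy} and from the definition of $u_*$. Point (b) follows from \eqref{EqThrough}. In both cases we extract further, so that the route or the maximizing edge involved is constant.

The inequality in (c) is \eqref{EqPath}. Along the subsequence, $W_f(n)/W_e(n)\to0$ for $e\in H_j$ and $f\notin H_j$. The case of equality thus follows from \eqref{EqOneWay} with $H=H_j$.
\end{proof}

\subsection{Convergence toward geodesics}\label{SecConv}

Let $\mu$ be the limit of $(\mu_n)$ along a subsequence. Along this subsequence,
\begin{equation}\label{EqExponent}
\frac{u_i(n)}{\log n}\longrightarrow\int v_i\,\dd\mu\quad(i\in I),\qquad\frac1{\log n}\sum_{k<n}R_k\longrightarrow\int r\,\dd\mu .
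\end{equation}
We say that $\sigma$ is \emph{charged} if $\mu(\mathcal K_\sigma)>0$. For such a $\sigma$, we denote by $\rho^\sigma$ the mean of $r$ under $\mu(\,\cdot\mid\mathcal K_\sigma)$. By Proposition \ref{PropAverage}, the mean of $v_i$ under this measure is the same for all $i\in C_j$, and we call it $\lambda_j^\sigma$. Since $0\in C_1$, we have $\lambda_1^\sigma=1$.

\begin{proof}[Proof of Theorem \ref{ThmWeak}]
Let $\sigma$ be charged. By Lemmas \ref{LemHierarchy}(b) and \ref{LemOneWay}, $H_1$ has a one-way route $\eta^\sigma$. Integrating Lemma \ref{LemHierarchy}(c) gives
\[
\rho^\sigma=|\eta^\sigma|\,\lambda_1^\sigma=|\eta^\sigma|\geqslant L .
\]
On the other hand, $W_e(n)\leqslant n+1$ and \eqref{EqExponent} imply that $\int v_e\,\dd\mu\leqslant1$ for every edge $e$. For any geodesic $\gamma$, we thus have
\[
L\geqslant\sum_{e\in\gamma}\int v_e\,\dd\mu\geqslant\int r\,\dd\mu=\sum_{\sigma\text{ charged}}\mu(\mathcal K_\sigma)\rho^\sigma\geqslant L .
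\]
All these inequalities are therefore equalities. It follows that $\int v_e\,\dd\mu=1$ for $e\in\Geo$, and that
\begin{equation}\label{EqSaturated}
\rho^\sigma=L\ \text{ for every charged }\sigma,\qquad\sum_{e\in\gamma}v_e=r\ \ \mu\text{-a.e. for every geodesic }\gamma .
\end{equation}
Since $\mu$ is an arbitrary limit point, \eqref{EqExponent} yields (i) and (ii).

If $W(n)/n\to\chi$, then $H_1$ is the support of $\chi$ for every charged $\sigma$. This support contains $\eta^\sigma$, which has length $L$. This proves (iii).

Finally, suppose that $\Geo=G$, and orient each edge in the direction of increasing distance to $N$. A route that is not a geodesic crosses some edge $e$ backwards. Let $\gamma$ be a geodesic through $e$. By Lemma \ref{LemKirchhoff}, the conditional probability that $\gamma_{k+1}$ crosses $e$ backwards is
\[
W_e(k)R_kb_e\leqslant r(k)\,b_e\leqslant\frac12\Big(\sum_{f\in\gamma}v_f(k)-r(k)\Big).
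\]
By \eqref{EqSaturated}, the logarithmic average of the right-hand side tends to $0$. For any adapted events $A_k$, the series $\sum_k\frac1k\big(\one_{A_k}-\Pp(A_k\mid\gamma_1,\dots,\gamma_{k-1})\big)$ is a martingale bounded in $L^2$, so it converges almost surely. This gives (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
\emph{Step 1: the edges outside $\Geo$.} Suppose that $\Geo\neq G$. Let $\sigma$ be charged, and let $C_j$ be the class of $*$. For $i<j$ we have $H_i\subset\Geo$, so that all the routes of $H_i$ are geodesics by Lemma \ref{LemGeo}.

We claim that $\lambda_i^\sigma=1$ for all $i<j$. Assume this for the indices smaller than $i$. Take an edge of $C_i$ and a route $\gamma\subset H_i$ through it. This route is a geodesic, so by \eqref{EqSaturated} the means of $v_e$ over its $L$ edges add up to $L$. Those of the edges of earlier classes equal $1$, whence $\lambda_i^\sigma=1$.

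Now $H_j$ contains an edge outside $\Geo$, hence a route that is not a geodesic. By Lemma \ref{LemGeo}, it has a one-way route $\eta$ with $|\eta|\geqslant L'$. This route is not contained in $\Geo$, so the number $m$ of its edges in $C_j$ is at least $1$. Lemma \ref{LemHierarchy}(c) and \eqref{EqSaturated} give $L=|\eta|-m+m\lambda_j^\sigma$. Therefore
\[
\lambda_j^\sigma=1-\frac{|\eta|-L}m\leqslant\frac L{|\eta|}\leqslant\frac L{L'} .
\]
Summing over the charged hierarchies, we get $\int v_*\,\dd\mu\leqslant L/L'$ for every limit point $\mu$. By \eqref{EqExponent}, this is the stated bound on $W_f(n)$ for $f\notin\Geo$. By Lemma \ref{LemGeo}, a route that is not a geodesic contains such an edge $f$, so the bound on the number of these routes follows.

\emph{Step 2: the edges of $\Geo$.} Let $n'$ be the number of geodesics among $\gamma_1,\dots,\gamma_n$, and let $Y_e(n)$ be the number of those that contain $e$. If $\Geo=G$, then $n'=n$ by Lemma \ref{LemGeo}. In all cases, Step 1 and Theorem \ref{ThmWeak}(i) provide $\kappa>0$ such that, for $e\in\Geo$ and $f\notin\Geo$,
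\[
\frac{n'}n=1+O(n^{-\kappa}),\qquad\frac{Y_e(n)}{W_e(n)}=1+O(n^{-\kappa}),\qquad\frac{W_f(n)}{W_e(n)}=O(n^{-\kappa}).
\]

Consider the network $\Geo$ with weights $Y(n)$. These weights form a flow of strength $n'$ along which the distance to $N$ increases by one on each edge. So \eqref{EqPoisson} is solved by $V=\mathrm{dist}(N,\cdot)/n'$. All the edges of $\Geo$ are one-way in $\Geo$, so Lemma \ref{LemKirchhoff} shows that an ant on this network uses $e$ with probability $Y_e(n)/n'$.

Replacing $Y(n)$ with $W(n)$ on $\Geo$ multiplies the probability of each spanning tree by $1+O(n^{-\kappa})$. By Lemma \ref{LemScales}, restoring the other edges of $G$ changes the law of the route by $O(n^{-\kappa})$ in total variation. Hence $p_e(W(n))=W_e(n)/n+O(n^{-\kappa})$. Since $W_e(n)=n^{1-o(1)}$,
\[
\frac{p_e(W(n))}{W_e(n)}=\frac1n+O\big(n^{-1-\kappa/2}\big).
\]
Thus $u_e(n)-\log n$ converges to a finite limit. By Lemma \ref{LemMart}, $W_e(n)/n$ converges to a positive limit.
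\end{proof}

\subsection{Non-convergence in the presence of $K_{3,3}$}\label{SecNonConv}

\begin{proof}[Proof of Theorem \ref{ThmConverse}]
Remove $e_0$ from a subdivision of $K_{3,3}$ that contains it. We obtain a subgraph $J$ of $G$ made of:
\begin{itemize}
\item two paths, from $N$ to a vertex $N'$ and from a vertex $F'$ to $F$, of total length $L_0\geqslant0$;
\item eight \emph{branches} $N'x_i$, $x_iy_j$ and $y_jF'$, where $i,j\in\{1,2\}$.
\end{itemize}
Let $k=\max(101,2|E|+1)$ and $L=L_0+3k-1$. Subdivide each edge of the branches into at least two edges, in such a way that $x_1y_1$ has length $k-1$ and the seven other branches have length $k$. Replace each edge outside $J$ with a path of $4L$ edges.

Let $\gamma_{ij}$ be the route of $J$ through the branches $N'x_i$, $x_iy_j$ and $y_jF'$. Then $\gamma=\gamma_{11}$ is the unique geodesic, it has length $L$, and the three other $\gamma_{ij}$ have length $L+1$. Suppose that $W(n)/n\to\one_\gamma$ for a realization that satisfies Lemma \ref{LemMart}. We derive a contradiction. Note first that $nR_n\to L$, by Lemma \ref{LemScales} and \eqref{EqOneWay} with $H=\gamma$.

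\emph{Step 1: the edges outside $J$ are negligible.} Along a path whose inner vertices have degree two and differ from $N$ and $F$, the weights $W_e(n)$ are equal, and so are the $p_e$. Moreover a two-forest omits at most one edge of such a path. Lemma \ref{LemKirchhoff} then gives $p_f/W_f\leqslant R_n/(4L)$ for $f\notin J$, so that $W_f(n)\leqslant n^{1/4+o(1)}$.

On the other hand, \eqref{EqPath} gives $\sum_{e\in\gamma_{ij}}\log W_e(n)\geqslant(L+o(1))\log n$. This sum has at most $L+1$ terms, each at most $\log(n+1)$, and each edge of a branch has a neighbour in it with the same weight. Hence $W_e(n)\geqslant n^{1/2-o(1)}$ for all $e\in J$.

Let $s_i$, $m_{ij}$ and $t_j$ be the effective conductances at time $n$ of the branches $N'x_i$, $x_iy_j$ and $y_jF'$. Let $D(z)$ be the sum of the three conductances at $z\in\{x_1,x_2,y_1,y_2\}$. At most $n^{1/4+o(1)}$ routes have left $J$, so the weights within a branch are asymptotically equal. A route of $J$ that uses a branch at $x_2$ uses a second one, and these branches all have length $k$. So each conductance at $x_2$ is at most $(\frac12+o(1))D(x_2)$, and likewise at $y_2$. Consequently, for $n$ large,
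\begin{equation}\label{EqTwoOfThree}
\text{at }z=x_2\text{ and at }z=y_2,\text{ two of the three conductances are at least }D(z)/5 .
\end{equation}

\emph{Step 2: backward crossings.} Consider the eight-edge network with terminals $N',F'$ and conductances $s_i,m_{ij},t_j$. Let $R'$ be its effective resistance, so that $nR'\to3k-1$. Let $\pi_{ij}$ be the probability that its two-forest joins $y_j$ to $N'$ and $x_i$ to $F'$.

For the tree route of $J$, a branch acts as a single edge with its effective conductance, and the two pendant paths play no role. Lemma \ref{LemKirchhoff}, applied in $J$ and in the eight-edge network, together with Lemma \ref{LemScales} for $H=J$, thus gives
\[
R_n\,\Pp(y_j\in S,\ x_i\notin S)=R'\pi_{ij}+o(1/n),
\]
where $S$ refers to the whole graph with weights $W(n)$. If $y_j\in S$ and $x_i\notin S$, then some edge of $\gamma_{ij}$ goes from the complement of $S$ into $S$. By \eqref{EqPath},
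\begin{equation}\label{EqFour}
n\sum_{i,j}\sum_{e\in\gamma_{ij}}\frac{p_e(W(n))}{W_e(n)}\geqslant4L+2(3k-1)\sum_{i,j}\pi_{ij}+o(1).
\end{equation}

Exactly one two-forest contributes to $\pi_{ij}$, with weight $s_{i'}m_{i'j}m_{ij'}t_{j'}$, where $i'=3-i$ and $j'=3-j$. A two-forest is determined by the first edge of the path from each non-terminal vertex to its terminal. The total weight of the two-forests is thus at most the product of the four $D(z)$. Hence
\[
\sum_{i,j}\pi_{ij}\geqslant\frac{s_1t_1\,m_{21}m_{12}+s_1m_{11}\,m_{22}t_2+t_1m_{11}\,s_2m_{22}}{D(x_1)D(y_1)D(x_2)D(y_2)} .
\]
We have $s_1\sim t_1\sim n/k$ and $m_{11}\sim n/(k-1)$, while the other conductances are $o(n)$. For $n$ large, each of $s_1t_1$, $s_1m_{11}$ and $t_1m_{11}$ is therefore at least $D(x_1)D(y_1)/5$.

The three products $m_{21}m_{12}$, $m_{22}t_2$ and $s_2m_{22}$ match the conductances $(m_{21},m_{22},s_2)$ at $x_2$ with the conductances $(m_{12},t_2,m_{22})$ at $y_2$. By \eqref{EqTwoOfThree}, one of these products is at least $D(x_2)D(y_2)/25$. So $\sum_{i,j}\pi_{ij}\geqslant1/125$ for $n$ large.

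\emph{Step 3: conclusion.} The four routes $\gamma_{ij}$ have total length $4L+3$. Divide \eqref{EqFour} by $n$, sum over time, and use Lemma \ref{LemMart} and $W_e(n)\leqslant n+1$. We get
\[
4L+3\geqslant4L+\frac{2(3k-1)}{125},
\]
which is false since $k\geqslant101$.
\end{proof}

\section{The Wheatstone bridge}\label{SecToy}

We will use an elementary fact on real sequences.

\begin{lem}\label{LemSequence}
Let $y_{n+1}-y_n=\beta_n/(n+2)+\varepsilon_n$, where $(\beta_n)$ is bounded and $\sum\varepsilon_n$ converges. Suppose that, for some $A\in\mathbb R$ and $c>0$, we have $\beta_n\leqslant-c$ whenever $n$ is large and $y_n\geqslant A$. Then $\limsup y_n\leqslant A$.
\end{lem}

\begin{proof}
We have $y_n<A$ infinitely often, since otherwise $y_n\to-\infty$. For $n$ large, let $j\leqslant n$ be the last time at which $y_j<A$. Then $y_n\leqslant A+O(1/j)+|\sum_{j\leqslant i<n}\varepsilon_i|$, and $j\to\infty$ as $n\to\infty$.
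\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmToy}]
We have $W_1+W_2=W_3+W_4=n+2$ and $|W_1-W_3|\leqslant W_5$. Let $s_n$, $t_n$ and $z_n$ be $W_1$, $W_3$ and $W_5$ divided by $n+2$, so that $|s_n-t_n|\leqslant z_n$. Set
\[
\kappa=\frac\ell m,\qquad\theta_n=s_n(1-s_n)+t_n(1-t_n),\qquad Z_n=\kappa z_n+\theta_n .
\]
Dropping the index $n$, the five paths have conductances proportional to $s$, $1-s$, $t$, $1-t$ and $\kappa z$. Listing the eight spanning trees of the losange, whose total weight is $Z$, we find that the four routes have probabilities
\[
\frac{st(2-s-t+\kappa z)}Z,\quad\frac{(1-s)(1-t)(s+t+\kappa z)}Z,\quad\frac{\kappa zs(1-t)}Z,\quad\frac{\kappa z(1-s)t}Z .
\]
It follows that
\[
p_1-s=\frac{s(1-s)(t-s)}Z,\qquad p_3-t=\frac{t(1-t)(s-t)}Z,\qquad\frac{p_5}z=d_n:=\kappa\,\frac{\theta_n+(s_n-t_n)^2}{\kappa z_n+\theta_n}.
\]
By Lemma \ref{LemMart}, the three sequences
\[
\log\frac{s_n}{1-s_n}-\sum_{k<n}\frac{t_k-s_k}{(k+2)Z_k},\qquad
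\log\frac{t_n}{1-t_n}+\sum_{k<n}\frac{t_k-s_k}{(k+2)Z_k},\qquad
\log z_n-\sum_{k<n}\frac{d_k-1}{k+2}
\]
converge almost surely to finite limits.

\emph{The arms.} The sum of $\log\frac{s_n}{1-s_n}$ and $\log\frac{t_n}{1-t_n}$ converges. Their difference $y_n$ is of the form considered in Lemma \ref{LemSequence}, with $\beta_n=2(t_n-s_n)/Z_n$, and $|\beta_n|\leqslant2/\kappa$. Let $A>0$. Since the sum is bounded, $s_n-t_n$ is bounded below by a positive constant at the times when $y_n\geqslant A$. Moreover $Z_n\leqslant\kappa+\frac12$. So Lemma \ref{LemSequence} applies to $y_n$ and, symmetrically, to $-y_n$, which shows that $y_n\to0$. Thus $s_n$ and $t_n$ have a common limit $\chi\in(0,1)$, and $\theta_n\to\theta>0$.

\emph{The bridge.} We now have $d_n=\kappa\theta/(\kappa z_n+\theta)+o(1)$, and the main term is a decreasing function of $z_n$. If $\kappa>1$, it equals $1$ at $z=\theta(1-1/\kappa)$. Lemma \ref{LemSequence}, applied to $\pm\log z_n$, then gives (iii).

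If $\kappa\leqslant1$, the same lemma applies to $\log z_n$ with any $A$, so that $z_n\to0$ and $d_n\to\kappa$. Hence $\log W_5(n)\sim\kappa\log n$, which gives (i).

Finally, let $\kappa=1$. Since $(s_n-t_n)^2\leqslant z_n^2$,
\[
1-d_n=\frac{z_n-(s_n-t_n)^2}{z_n+\theta_n}\sim\frac{z_n}\theta .
\]
Set $Q_n=\exp\big(\sum_{k<n}\frac{1-d_k}{k+2}\big)$. We know that $z_nQ_n$ converges to some $\zeta\in(0,\infty)$. Therefore
\[
Q_{n+1}-Q_n\sim\frac{Q_nz_n}{\theta n}\sim\frac\zeta{\theta n},
\]
so that $Q_n\sim(\zeta/\theta)\log n$ and $z_n\sim\theta/\log n$. This is (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} W. Armfield and C. Mailler. The forward-loop-erased ants walk. arXiv:2610.18453, 2026.

\bibitem{BLR} M. Bena\"im, M. Ledoux and O. Raimond. Self-interacting diffusions. \emph{Probab. Theory Related Fields}, 122, 2002.

\bibitem{BS} M. Bena\"im and S. J. Schreiber. Ergodic properties of weak asymptotic pseudotrajectories for semiflows. \emph{J. Dynam. Differential Equations}, 12, 2000.

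\bibitem{BMV} V. Bonifaci, K. Mehlhorn and G. Varma. Physarum can compute shortest paths. \emph{J. Theoret. Biol.}, 309, 2012.

\bibitem{FF} L. R. Ford and D. R. Fulkerson. Maximal flow through a network. \emph{Canad. J. Math.}, 8, 1956.

\bibitem{KMS} D. Kious, C. Mailler and B. Schapira. Finding geodesics on graphs using reinforcement learning. \emph{Ann. Appl. Probab.}, 32, 2022. arXiv:2010.04820.

\bibitem{KMS2} D. Kious, C. Mailler and B. Schapira. The trace-reinforced ants process does not find shortest paths. \emph{J. \'Ec. polytech. Math.}, 9, 2022. arXiv:2106.10559.

\bibitem{LP} R. Lyons and Y. Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem{MV} C. Mailler and Z. Varin. The two-nest ants process on triangle-series-parallel graphs. arXiv:2601.22855, 2026.

\bibitem{Mon} P. Monmarch\'e. Weakly self-interacting velocity jump processes for bacterial chemotaxis and adaptive algorithms. arXiv preprint, 2017.

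\bibitem{Schreiber} S. J. Schreiber. Criteria for $C^r$ robust permanence. \emph{J. Differential Equations}, 162, 2000.

\bibitem{Tarres} P. Tarr\`es. Localization of reinforced random walks. arXiv:1103.5536, 2011.

\bibitem{Tutte} W. T. Tutte. How to draw a graph. \emph{Proc. London Math. Soc.}, 13, 1963.

\bibitem{Wagner} D. K. Wagner. $K_{3,3}$ minors and the maximum-flow problem. \emph{Algorithmic Oper. Res.}, 3, 2008.

\end{thebibliography}

\end{document}
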